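\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\corr}{\mathsf{corr}}
\newcommand{\tv}{\mathsf{tv}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sU}{\mathsf{U}}

\title{Rapid mixing within a logical sector beyond lattices:\\ quantum expander codes thermalize under single-qubit dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-correcting quantum memory spends its lifetime in a metastable state, the Gibbs state within a logical sector. Bergamaschi, Gheissari and Liu showed that lattice memories with redundant checks reach this state quickly from a code state, under block updates of polylogarithmic radius. They left open the cases of expander codes and of single-qubit updates.

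We show that for hypergraph products of sufficiently good lossless expanders, the ordinary single-qubit Davies dynamics reaches the Gibbs state within a logical sector in time $O(\log n)$ at low constant temperature. With jumps of logarithmic size we obtain the same time for every CSS LDPC code with linear confinement. We also obtain it for all the codes of the earlier work, with neither its amenability assumption nor its leakage term. Finally, we exhibit a code in that class for which heat-bath updates of less than logarithmic radius fail to mix rapidly.
\end{abstract}

\section{Introduction}

In a self-correcting quantum memory, a cold environment does the work of error correction. The standard example is the 4D toric code \cite{DKLP02,AHHH10}, and expander graphs give examples of constant rate \cite{HGL24,PRBK24}. The usual Peierls proof of self-correction starts the memory in a thermally dressed version $\rho_\beta^\psi$ of a code state $\psi$, called the \emph{Gibbs state within the logical sector} of $\psi$. An encoder, however, outputs $\psi$ itself. \emph{How long does the environment take to turn $\psi$ into $\rho_\beta^\psi$?} The worst-case mixing time gives no information, since it is at least the lifetime of the memory.

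Bergamaschi, Gheissari and Liu \cite{BGL25} gave an answer for codes that live on amenable graphs and satisfy the connectedness criterion of \cite{BCHM13}. Their sampler converges in logarithmic time. It resamples blocks of radius at least of order $(\log n)^{k+1}$ on a $k$-dimensional lattice, and its error bound has a leakage term that grows with time. They asked whether single-site Glauber dynamics suffices. They also asked for a definition of $\rho_\beta^\psi$, and a proof of rapid mixing, for quantum expander codes. Those codes need not have redundant checks, are not amenable, and have many local energy minima.

Our main result answers the question on expander codes, using single-qubit updates.

\begin{theorem}[Single-Qubit Mixing, informal version of Theorem~\ref{thm:single}]\label{thm:i1}
Consider the hypergraph product of a sufficiently good two-sided lossless expander without $4$-cycles. Below a constant temperature, the single-qubit Davies generator $\mathcal L$ satisfies, for every code state $\psi$ and all $t\ge0$,
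\[
\big\|e^{t\mathcal L}[\psi]-\rho_\beta^\psi\big\|_1\le Cn\,e^{-t/T}+C(1+t)\,e^{-c\sqrt n},
\]
where $C,c,T$ do not depend on $n$. Explicit constant-rate families of such codes exist.
\end{theorem}

Minimum-weight decoding maps $\rho_\beta^\psi$ exactly to $\psi$, so the logical state can be read out at any time between $O(\log n)$ and $e^{\Omega(\sqrt n)}$. Our second result strengthens the main theorem of \cite{BGL25} and extends it to a much larger class, which includes asymptotically good quantum codes.

\begin{theorem}[Logarithmic Jumps Suffice, informal version of Theorems~\ref{thm:cc} and~\ref{thm:conf}]\label{thm:i2}
Below a constant temperature, a detailed-balance Lindbladian takes every code state $\psi$ to within $1/\mathrm{poly}(n)$ of $\rho_\beta^\psi$ in time $O(\log n)$, in each of the following cases.
\begin{enumerate}
\item The code satisfies the connectedness criterion, on any graph of bounded degree. The jumps have radius $O(\log n)$, and the error bound holds at all later times.
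\item The code is a CSS LDPC code with linear confinement up to weight $L=n^{\Omega(1)}$. The jumps act on $O(\log n)$ qubits, and the error bound holds until time $e^{\Omega(L)}$.
\end{enumerate}
\end{theorem}

The conclusion of Theorem~\ref{thm:i1} does not follow from the hypotheses of \cite{BGL25}. At that level of generality, their question on single-site dynamics has a negative answer.

\begin{theorem}[Small Blocks Can Fail, informal version of Theorem~\ref{thm:lower}]\label{thm:i3}
For every $A$ there is a classical code on the two-dimensional torus, satisfying the connectedness criterion, on which low-temperature heat-bath dynamics with blocks of at most $c\log^2n$ sites needs time $n^A$ to mix within a logical sector.
\end{theorem}

\subsection{Related Work}

\paragraph{Mixing within a phase.} Gheissari and Sinclair \cite{GS23} proved fast mixing of the low-temperature Ising model from a ground state. In two dimensions, biased initial states are treated in \cite{GS26} and plus boundary conditions in \cite{GG26}. Closer to our geometry, \cite{GSS25,LS26} prove rapid phase ordering for Ising and Potts dynamics on random regular graphs. Like \cite{GSS25}, we show that space-time clusters of errors die out. The additional difficulty in a quantum code is degeneracy: an error that fills half of a stabilizer has no preferred direction in which to relax.

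\paragraph{Thermal stability of LDPC codes.} Hong, Guo and Lucas \cite{HGL24} and Placke et al.\ \cite{PRBK24} derive bottlenecks from linear confinement, and the latter decompose the Gibbs state into metastable components. Section~\ref{sec:confstatic} is a version of their arguments. Bottlenecks control the escape from a component, whereas our subject is equilibration inside it. The recent rapid thermalization result for Haah's code \cite{SCCW26} concerns the full Gibbs state, and so the loss of logical information. Drechsler, Oreg and Aharonov \cite{DOA26} give a general reduction from syndrome-based Lindbladians to classical processes, and prove memory for Toom-type dynamics.

\paragraph{Decoding.} Quantum expander codes were introduced in \cite{LTZ15}, using the product of \cite{TZ14}, together with the small-set-flip decoder. We borrow the percolation of dense connected sets from \cite{FGL18}. Assigning private checks to bits by a matching is also a known device \cite{FMS07,LH22}, and our closure operation resembles the envelope of \cite{KLW23}. Local decoders for general confined codes are studied in \cite{ULD26}.

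\subsection{Our Approach}

The proof in \cite{BGL25} turns decay of correlations into contraction, using that a block has much more volume than boundary. This is unavailable on an expander. We instead run two copies of the dynamics with the same randomness, one from the code state and one from equilibrium. The copies can differ only on space-time clusters of errors that reach back to time zero. We show that every large cluster requires a number of unlikely events proportional to its size.

For case 1 of Theorem~\ref{thm:i2} a simpler tool is enough. We apply the birth-and-death dynamics for polymers of \cite{FFG01,CGG21} to syndromes. The contraction argument in that case is theirs.

\subsection{Discussion}

\paragraph{State preparation.} The generators in Theorem~\ref{thm:i2} have polynomially many terms. Given the local corrections, the accumulated Pauli error can therefore be sampled classically in polynomial time and applied in one layer. The general construction in \cite{BGL25} takes quasi-polynomial time.

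\paragraph{Limitations.} The degree and expansion constants in Theorem~\ref{thm:i1} are very large, and we have not optimized them. Expander codes with moderate parameters are covered only by Theorem~\ref{thm:i2}. We make no claim about single-qubit dynamics for the 4D toric code.

\subsection{Organization}

Section~\ref{sec:overview} sketches the main proofs, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:static} defines the target states. Sections~\ref{sec:log}, \ref{sec:single} and~\ref{sec:lower} prove Theorems~\ref{thm:i2}, \ref{thm:i1} and~\ref{thm:i3}, respectively.

\section{Technical Overview}\label{sec:overview}

\paragraph{Confined codes.} We allow a connected set of qubits to flip only if the energy changes by an amount proportional to its size. The total volume flipped in a cluster is then bounded by the energy that the bath has put into it. Confinement guarantees that downhill flips are available at a rate proportional to the current energy. A large space-time cluster has thus either absorbed a lot of energy or missed many downhill flips. Both events are exponentially unlikely.

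\paragraph{Single-qubit updates.} Now the error may have to climb a barrier before it can shrink. In a hypergraph product of degree $d$, we split any small set of qubits into \emph{cells}. A cell is most of a stabilizer generator, and it behaves as a complete bipartite Ising ferromagnet in a weak external field. Its two ordered states are ``no error'' and ``the stabilizer'', and either is harmless. With $m\approx d/500$, the barrier to ordering a cell is below $100m^2$.

The time $T\approx e^{100\beta m^2}$ needed to cross this barrier is so long that every qubit is hit by thermal noise many times in the meanwhile. Hence a single thermal error cannot be counted as a rare event. We count only \emph{bursts} of $m$ overlapping thermal errors. A burst costs energy $md/4\ge125m^2$, so it is rare even over time $T$. Between such rare events, the region that may contain errors grows by a bounded factor during time $T$, and then shrinks by a larger factor modulo stabilizers.

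\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Codes and Dynamics}

We consider CSS codes on $n$ qubits whose check matrices have row and column weights at most $\ell$. The Hamiltonian counts violated checks. We describe $X$ errors only. Every hypothesis is also imposed on $Z$ errors, which are treated identically.

Write $H=H_Z$, and identify an error $x\in\mathbb F_2^n$ with its support. Its energy is $|Hx|$. We write $x\equiv y$ if $x+y$ is a stabilizer, meaning an element of the row space of $H_X$. Two qubits are adjacent if they share a check, which gives a graph of degree at most $\Delta=\ell^2$. The \emph{clusters} of $x$ are its connected components. Different clusters touch disjoint sets of checks, so their energies add.

A \emph{flip dynamics} moves from $x$ to $x+F$ at a rate $c_F(s)$ that depends only on $s=Hx$ and satisfies $e^{-\beta|s|}c_F(s)=e^{-\beta|s+HF|}c_F(s+HF)$. We write $\omega=|s+HF|-|s|$ for the change in energy. The associated Lindbladian $\mathcal L$ has, for each $F$ and $\omega$, the jump operator
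\[
X^F\sum_{s:\,|s+HF|-|s|=\omega}\sqrt{c_F(s)}\;\Pi_s ,
\]
where $\Pi_s$ projects onto syndrome $s$, together with the analogous $Z$ operators. Single-qubit flips with rates $1/(1+e^{\beta\omega})$ give Glauber dynamics, and $\mathcal L$ is then the usual Davies generator \cite{Dav74,AHHH10}.

On a vector of definite syndrome, each jump operator acts as a multiple of a Pauli operator. So for a code state $\psi$,
\[
e^{t\mathcal L}[\psi]=\EE\big[X^{x_t}Z^{x'_t}\,\psi\, Z^{x'_t}X^{x_t}\big],
\]
where $x_t,x'_t$ are independent flip dynamics started at $0$. The state $\rho_\beta^\psi$ will have the same form, with the errors drawn from target laws defined in Section~\ref{sec:static}. Let $\tv(t)$ be the total variation distance between the law of $x_t$ and its target, both taken modulo stabilizers. Then
\begin{equation}\label{eq:reduce}
\big\|e^{t\mathcal L}[\psi]-\rho_\beta^\psi\big\|_1\le 2\,\tv_X(t)+2\,\tv_Z(t),
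\end{equation}
and it suffices to bound $\tv(t)$.

\subsection{Sparse Random Sets}

\begin{fact}[Cluster Counting, {\cite[Lemma 5]{AGP08}}]\label{fact:count}
In a graph of degree at most $\Delta$, fix a vertex set $S$. At most $(e\Delta)^k$ sets of size $k$ contain $S$ and have all their components meeting $S$.
\end{fact}

A random set $\Phi$ is \emph{$p$-sparse} if $\PP[S\subseteq\Phi]\le p^{|S|}$ for every $S$.

\begin{fact}[Dense Connected Sets, cf.\ \cite{FGL18}]\label{fact:dense}
For all $\Delta,\theta,a>0$ there is $p>0$ such that the following holds in graphs of degree at most $\Delta$. If $\Phi$ is $p$-sparse, then a given vertex lies in a connected set $W$ with $|W|\ge k$ and $|W\cap\Phi|\ge\theta|W|$ with probability at most $e^{-ak}$.
\end{fact}

Indeed, by Fact~\ref{fact:count} the probability is at most $\sum_{j\ge k}(2e\Delta p^\theta)^j$.

We cut time into \emph{slabs} $[(j-1)T,jT)$, $j\ge1$. The \emph{space-time graph of range $\varrho$} has points $(q,j)\in[n]\times\{0,1,\dots\}$. Two points $(q,j)$ and $(q',j')$ are adjacent if $\mathrm{dist}(q,q')\le\varrho$ and $|j-j'|\le1$. We call $j$ the \emph{level}. Level $0$ records the initial error.

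\section{Gibbs States within a Logical Sector}\label{sec:static}

We first recall the setting of \cite{BGL25}. We then define the target state for confined codes and show that it is metastable.

\subsection{Codes with Metachecks}\label{sec:cc}

Under the connectedness criterion of \cite{BGL25}, the $M$ checks are the vertices of a graph of bounded degree $z$, the syndrome network. Call a set of checks \emph{valid} if it is the syndrome of some error. We use the following parts of the criterion, in which $\nu$ and $\chi>0$ are constants.
\begin{enumerate}
\item Every valid set is a union of disjoint, non-adjacent valid sets $V_i$, each having at most $\nu$ components. If $|V_i|\le M^\chi$, then each component of $V_i$ is valid.
\item If a connected valid set $\gamma$ lies in a ball, then its minimum-weight correction $\corr(\gamma)$ is supported on the qubits of a ball of the same radius.
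\end{enumerate}
When all components of $s$ are valid, the canonical correction $\corr(s)$ is the sum of their corrections. The target law is that of $\corr(s)$, where $s$ is drawn from $\pi_\beta(s)\propto e^{-\beta|s|}$ on valid sets.

\subsection{Codes with Linear Confinement}\label{sec:confstatic}

\begin{definition}[Linear Confinement]
A code is \emph{$(\alpha,L)$-confined} if $|Hx|\ge\alpha|x|$ whenever $|x|\le L$ and $x$ has minimum weight in its stabilizer class.
\end{definition}

In such a code, every error with weight at most $L$ and zero syndrome is a stabilizer. Examples with constant $\alpha$ include quantum expander codes \cite{LTZ15}, with $L=\Theta(\sqrt n)$, and quantum Tanner codes \cite{LZ22,HL22}, with $L=\Theta(n)$.

For these codes, a sample from $\pi_\beta$ may belong to a local minimum far from the code space \cite{HGL24,PRBK24}. We discard such syndromes by looking at the shape of their corrections. Let $\corr(s)$ be the unique error with syndrome $s$ that minimizes $\sum_{i\in x}(1+2^{-i})$. It has minimum weight, and we call it a \emph{leader}. Every subset of a leader is a leader, since an improvement of the subset would improve the whole.

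\begin{definition}[Gibbs State within a Logical Sector]\label{def:sector}
Let $\Lambda$ be the set of leaders all of whose clusters have size at most $L$. Let $\pi(x)\propto e^{-\beta|Hx|}$ on $\Lambda$. We set $\rho_\beta^\psi=\EE[X^xZ^{x'}\psi Z^{x'}X^x]$, where $x\sim\pi$ and $x'$ is drawn independently from the analogous law for $Z$ errors.
\end{definition}

\begin{lemma}[The Peierls Bound]\label{lem:peierls}
If $p=2e\Delta e^{-\alpha\beta}\le1$, then a sample from $\pi$ is $p$-sparse.
\end{lemma}

\begin{proof}
Suppose $V$ is a union of clusters of $x\in\Lambda$. Then $x\setminus V\in\Lambda$, and its energy is lower by $|HV|\ge\alpha|V|$. So a fixed $V$ is a union of clusters with probability at most $e^{-\alpha\beta|V|}$. If $\emptyset\ne S\subseteq x$, take $V$ to be the union of the clusters meeting $S$. Fact~\ref{fact:count} gives $\PP[S\subseteq x]\le\sum_{k\ge|S|}(p/2)^k\le p^{|S|}$.
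\end{proof}

In particular the cutoff in Definition~\ref{def:sector} is unimportant. For large $\beta$, lowering it from $L$ to $k$ changes $\pi$ by at most $ne^{-k}$.

\begin{lemma}[Metastability]\label{lem:meta}
Let $\beta\ge\beta_0(\ell,\alpha)$. Consider a flip dynamics that flips only connected sets $F$ with $|F|\le L/4$, at rates at most $|F|$. If $y_0\sim\pi$, then the law of $y_t$ modulo stabilizers is within $tn^2e^{-L}$ of $\pi$.
\end{lemma}

\begin{proof}
Suppress every flip whose result is not equivalent to an element of $\Lambda$. The restricted chain on stabilizer classes is reversible for $\pi$. It is therefore enough to bound the stationary rate of suppressed flips.

Let $x\in\Lambda$, $f=x+F$ and $g=\corr(Hf)$. For each cluster $W$ of $f\cup g$, the sets $f\cap W$ and $g\cap W$ have the same syndrome. The second is a leader, so $|W|\le2|f\cap W|$. If all these clusters have size at most $L$, then $g\in\Lambda$ and each $(f+g)\cap W$ is a stabilizer, so the flip is allowed.

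A suppressed flip thus requires a connected $W$ with $|W|>L$ and $|W\cap x|\ge|W|/4$. By Lemma~\ref{lem:peierls} and Fact~\ref{fact:dense}, this has probability at most $n(e^2\Delta)^{-L}$. The total flip rate is at most $n(e\Delta)^L$ by Fact~\ref{fact:count}.
\end{proof}

Consequently, for any coupling of two copies with $x_0=0$ and $y_0\sim\pi$,
\begin{equation}\label{eq:couple}
\tv(t)\le\PP[x_t\not\equiv y_t]+tn^2e^{-L}.
\end{equation}

\section{Rapid Mixing with Logarithmic Jumps}\label{sec:log}

This section proves Theorem~\ref{thm:i2}. In both cases, one takes the jump size $R$ and the time $t$ to be large multiples of $\log n$ and applies \eqref{eq:reduce}.

\subsection{Codes with Metachecks}

A \emph{polymer} is a connected valid set of at most $R\le M^\chi$ checks. For each polymer $\gamma$, flip $\corr(\gamma)$ at rate $1$ if $\gamma$ is a component of the syndrome. Flip it at rate $e^{-\beta|\gamma|}$ if no check in or next to $\gamma$ is violated. These jumps have radius $O(R)$.

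\begin{theorem}[Polymer Dynamics is Rapidly Mixing]\label{thm:cc}
In the setting of Section~\ref{sec:cc}, if $e^{\beta}\ge8ez(z+1)$, then $\tv(t)\le Me^{-t/2}+M^\nu e^{-R}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Put $u=eze^{-\beta}\le1/(8(z+1))$. Let $\Omega_R$ be the set of syndromes whose components are all polymers. The syndrome $s_t$ stays in $\Omega_R$, and $x_t=\corr(s_t)$ at all times. The chain is reversible for $\pi_\beta(\cdot\mid\Omega_R)$.

A syndrome outside $\Omega_R$ contains a valid set $V$ with $|V|>R$ and at most $\nu$ components. Erasing $V$ shows that $\pi_\beta(V\subseteq s)\le e^{-\beta|V|}$. Hence $\pi_\beta(\Omega_R^c)\le M^\nu\sum_{k>R}u^k\le M^\nu e^{-R}$.

Run a stationary copy with the same birth and death clocks. Let $\Psi_t$ be the total size of the polymers present in exactly one copy, so that $\Psi_0\le M$. Each of these polymers dies at rate $1$. A birth adds to $\Psi_t$ only if the new polymer meets or neighbors one of them. Therefore
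\[
\frac{d}{dt}\EE\Psi_t\le\Big(-1+(z+1)\sum_{k\ge1}ku^k\Big)\EE\Psi_t\le-\tfrac12\EE\Psi_t ,
\]
and the copies differ with probability at most $Me^{-t/2}$.
\end{proof}

\subsection{Codes with Linear Confinement}

\begin{definition}[Cluster-Flip Dynamics]
Each connected set $F$ of at most $R$ qubits has a Poisson clock of rate $|F|$. Each ring carries an independent uniform variable $u\in[0,1]$. At a ring, $F$ is flipped if $|\omega|\ge\alpha|F|$ and $u\le e^{-\beta\omega}$.
\end{definition}

This is a flip dynamics, and its jump operators act on $O(R)$ qubits.

\begin{theorem}[Cluster-Flip Dynamics is Rapidly Mixing]\label{thm:conf}
There are $\beta_0$ and $T$, depending only on $\ell$ and $\alpha$, such that for every $(\alpha,L)$-confined code, $\beta\ge\beta_0$, $1\le R\le L/4$ and $t\ge0$,
\[
\tv(t)\le ne^{-t/T}+n(R+3)e^{-R}+tn^2e^{-L}.
\]
\end{theorem}

Run $x_t$ and $y_t$ with the same rings. We mark points in the space-time graph of range $1$ as time passes.
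\begin{itemize}
\item At time $0$, mark $y_0\times\{0\}$.
\item At the start of slab $j$, mark $(q,j)$ for every qubit $q$ of a check violated in either copy.
\item When either copy flips $F$ during slab $j$, mark $F\times\{j\}$.
\end{itemize}
A \emph{component} is a connected component of the points marked so far. For a component $\cC$, let $x^\cC$ and $y^\cC$ be the sums of the flips and initial errors of the two copies that were marked in $\cC$.

The following invariant holds during slab $j$:
\begin{equation}\label{eq:inv}
\text{every check violated by $x^\cC$ or $y^\cC$ contains a qubit $q$ with $(q,j)\in\cC$.}
\end{equation}
It is preserved by flips and by mergers. It implies that different components have disjoint syndromes. So a check violated by $x^\cC$ is violated by $x$, and likewise for $y$, which preserves \eqref{eq:inv} at the start of the next slab.

Fix $t$. Let $\tau$ be the minimum of $t$ and the first time that some component has more than $R$ points.

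\begin{claim}[Components are Small]\label{claim:small}
For suitable $T$ and $\beta_0$, a given point lies at time $\tau$ in a component of size at least $k$ with probability at most $e^{-k}$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
Let $t$ lie in slab $J$. By Claim~\ref{claim:small}, except with probability $ne^{-J}+n(J+1)e^{-R}$, all components at time $t$ have at most $R$ points, and none meets both level $0$ and level $J$. Assume this event.

If $\cC$ meets level $0$, then $x^\cC$ and $y^\cC$ have zero syndrome by \eqref{eq:inv}. They have weight at most $R$, so they are stabilizers. If $\cC$ avoids level $0$, then $x^\cC=y^\cC$ by induction over rings. Indeed, when $F$ is flipped, all violated checks touching $F$ belong to components that merge with $F$. If these avoid level $0$, both copies see the same $\omega$. Thus $x_t\equiv y_t$.

Equivalent copies remain equivalent. We may therefore use this bound at time $\min(t,RT)$ and conclude by \eqref{eq:couple}.
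\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:small}]
Fix a connected set $\cC$ of $k$ points, and consider the event that it is a component at time $\tau$. For $s\le\tau$, let $E_s$ be the total energy, over both copies, of the time-$s$ components contained in $\cC$. Each flip marked in $\cC$ changes $E_s$ by its own $\omega$. Let $U$ be $E_0$ plus the sum of all positive changes.

The initial error and the uphill flips in $\cC$ have total size at most $U/\alpha$. So do the downhill flips, as the energy is nonnegative. At time $jT$, at most $\ell E_{jT}$ points of $\cC$ are marked. For $j\ge1$, $E_{jT}$ is at most the average of $E_s$ over slab $j$ plus the positive changes in that slab. Hence
\begin{equation}\label{eq:size}
k\le\Big(\frac2\alpha+\ell\Big)U+\frac\ell T\int_0^\tau E_s\,ds .
\end{equation}
Put $\eta=\frac12(2/\alpha+\ell)^{-1}$.

\medskip\noindent\textbf{Case 1: $U\ge\eta k$.} Call a ring of $F$ \emph{hot} if $u\le e^{-\alpha\beta|F|}$. Only hot rings cause uphill flips. Let $U'$ be $|\cC\cap(y_0\times\{0\})|$ plus the sum of $|F|$ over all hot rings, in any slab $j$, with $F\times\{j\}\subseteq\cC$. Then $U\le2\ell U'$. For any fixed $a$ and $T$, Lemma~\ref{lem:peierls} and Fact~\ref{fact:count} give
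\[
\EE e^{aU'}\le(1+pe^a)^k\exp\Big(Tk\sum_{i\ge1}(e\Delta e^{a-\alpha\beta})^i\Big)\le e^k
\]
once $\beta$ is large. So this case has probability at most $e^{k-a\eta k/(2\ell)}$.

\medskip\noindent\textbf{Case 2: $U<\eta k$.} By \eqref{eq:size}, $\int_0^\tau E_s\,ds\ge Tk/(2\ell)$. Let $N_s$ count the rings up to time $s$ at which some copy makes a downhill flip $F$, in a slab $j$, such that $F\times\{j\}$ meets or neighbors $\cC$. As $\cC$ is fixed, this is an adapted counting process. Let $\lambda_s$ be its intensity. On our event all these flips lie in $\cC$, so $N_\tau\le U/\alpha\le k$.

For $s<\tau$, each component $\cC'\subseteq\cC$ has $|x^{\cC'}|\le R$. Let $F$ be a cluster of a minimum-weight error equivalent to $x^{\cC'}$. Then $|F|\le R$, all checks in $HF$ are violated, and $|HF|\ge\alpha|F|$. So $F$ is an available downhill flip, with rate $|F|\ge|HF|/\ell$. It is counted by $N$, by \eqref{eq:inv}. Summing over $F$ and $\cC'$ in the copy with more energy gives $\lambda_s\ge E_s/(2\ell)$.

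The process $\exp\big(-N_s+(1-e^{-1})\int_0^s\lambda\big)$ is a martingale of mean one. By optional stopping and Markov's inequality, this case has probability at most $e^{k-Tk/(8\ell^2)}$.

\medskip
The space-time graph has degree at most $\Delta'=3(\Delta+1)$. Choose $T$ and $a$, and then $\beta_0$, so that the two probabilities sum to at most $(2e^2\Delta')^{-k}$. Summing over $\cC$ with Fact~\ref{fact:count} gives $\sum_{i\ge k}(2e)^{-i}\le e^{-k}$.
\end{proof}

\begin{remark}[Normalization of Time]
Each qubit belongs to many sets $F$, but few flips are carried out. Starting from $0$, the total size of all flips is at most $2\ell/\alpha$ times the total size of the hot rings. Its expectation up to time $t$ is $O(nt)$, as for single-site dynamics.
\end{remark}

\section{Single-Qubit Dynamics on Quantum Expander Codes}\label{sec:single}

We state the theorem in Section~\ref{sec:codes} and construct the cells in Section~\ref{sec:cells}. Section~\ref{sec:coupling} proves the theorem from two lemmas about a single slab. Their proofs are deferred to Sections~\ref{sec:rare} and~\ref{sec:shrink}.

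\subsection{The Codes and the Result}\label{sec:codes}

Let $G$ be a simple bipartite graph with sides $B$ and $C$, degrees in $[d,D]$, and no $4$-cycle. For an integer $r\ge1$, call $G$ \emph{$(L,r)$-expanding} if every set $S$ of at most $L$ vertices on one side has
\[
|N(S)|\ge\sum_{v\in S}(\deg v-r).
\]
The hypergraph product \cite{TZ14,LTZ15} has qubits $(B\times B)\cup(C\times C)$. The $Z$-check $(c,b')\in C\times B$ acts on $N(c)\times\{b'\}$ and $\{c\}\times N(b')$. The $X$-type \emph{generator} $(b,c')\in B\times C$ acts on its \emph{rows} $\{b\}\times N(c')$ and its \emph{columns} $N(b)\times\{c'\}$. Swapping coordinates exchanges $X$ and $Z$.

A row $(b,b')$ and a column $(c,c')$ of a generator share the check $(c,b')$. So a generator has diameter at most $2$. Since $G$ has no $4$-cycle, any two qubits share at most one check.

\begin{theorem}[Glauber Dynamics is Rapidly Mixing]\label{thm:single}
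Let $G$ be $(L,r)$-expanding with $r\le10^{-9}d^3/D^2$. Then its hypergraph product is $(d/4,L)$-confined. Moreover there are $\beta_0,c_1,c_2>0$, depending only on $D$, such that for $\beta\ge\beta_0$ Glauber dynamics satisfies
\[
\tv(t)\le3ne^{-t/T}+c_1(1+t)n^2e^{-c_2L}\qquad\text{for all }t\ge0,
\]
where $T=\lceil e^{100\beta m^2}\rceil$ and $m=\lfloor d/500\rfloor$.
\end{theorem}

\begin{remark}[Explicit Families]
For every $\delta>0$, Hsieh et al.\ \cite{HLMRZ25} construct biregular graphs of arbitrarily large constant degrees, with degree ratio close to any prescribed constant, in which all sets up to a linear size on either side expand by $1-\delta$ times their degree. Take ratio about $2$, small $\delta$ and $r=\lceil\delta D\rceil$.

To remove $4$-cycles, color the edges with $k=O(D^3)$ colors so that each $4$-cycle has four colors. Pass to the $\mathbb F_2^k$-lift in which an edge of color $i$ adds the $i$th unit vector. The lift has no $4$-cycle. It is still $(L,r)$-expanding, because the disjoint sets $O(v)$ defined below lift to disjoint sets. This gives constant-rate codes with $L=\Theta(\sqrt n)$, and hence Theorem~\ref{thm:i1}.
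\end{remark}

We put $K=32D/d$ and $\zeta=6m$. The hypothesis forces $d\ge10^9$, so $m\ge d/501$, and it gives
\begin{equation}\label{eq:const}
r\le m,\qquad \frac{512\,rD}{d^2}\le\frac12,\qquad\frac{8rD}{m^2}\le\frac1{2K}.
\end{equation}

\subsection{Cells}\label{sec:cells}

Fix a set $W$ of at most $L$ qubits. Let $S\subseteq B$ be the set of first coordinates of $W\cap(B\times B)$. Let $S'\subseteq C$ be the set of second coordinates of $W\cap(C\times C)$. By Hall's theorem there are pairwise disjoint sets $O(v)\subseteq N(v)$, for $v\in S\cup S'$, with $|O(v)|=\deg v-r$. We fix one such choice for each $W$.

A qubit $(b,b')$ with $b\in S$ \emph{owns} the checks $O(b)\times\{b'\}$. A qubit $(c,c')$ with $c'\in S'$ owns the checks $\{c\}\times O(c')$. The \emph{cell} of $(b,c')\in S\times S'$ consists of the rows $\{b\}\times O(c')$ and the columns $O(b)\times\{c'\}$. The disjointness of the sets $O(v)$ gives the following properties.
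\begin{itemize}
\item Every qubit in $W$ or in a cell owns all but $r$ of its checks.
\item Cells are disjoint, and each is its generator with $2r$ qubits removed.
\item A check has at most two owners. It has two exactly when it is the common check of a row and a column of one cell. The checks owned by a row of a cell correspond bijectively to the columns of that cell, and vice versa.
\end{itemize}
Call a check \emph{crossed} if it contains a qubit of $W$ that does not own it. Let $a(q)$ be the number of crossed checks owned by $q$. There are at most $r|W|$ crossed checks, so
\begin{equation}\label{eq:cross}
\sum_qa(q)\le2r|W|.
\end{equation}

Confinement of these codes is known \cite{LTZ15}. Cells give a short proof in the form we need.

\begin{lemma}[Confinement]\label{lem:conf}
The code is $(d/4,L)$-confined.
\end{lemma}

\begin{proof}
Let $x$ have minimum weight in its class, with $|x|\le L$, and take $W=x$. Consider a cell with $k_1$ rows and $k_2$ columns. Suppose $x$ contains fractions $u$ and $v$ of them, and $w$ of the cell's qubits in total. The number of the cell's checks with exactly one owner in $x$ is $f=k_1k_2(u+v-2uv)$.

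If $u+v\le1$, then $f\ge k_1k_2(u+v)/2\ge(d-r)w/2$. Otherwise the same bound for the complement gives $f\ge(d-r)(k_1+k_2-w)/2$. Minimality gives $w\le(k_1+k_2)/2+r$, and so $k_1+k_2-w\ge(1-2r/d)w$. In both cases $f\ge(d-3r)w/2$.

A qubit of $x$ in no cell is the sole owner of at least $d-r$ checks. An uncrossed check with exactly one owner in $x$ is violated. Thus $|Hx|\ge(d-3r)|x|/2-r|x|\ge d|x|/4$.
\end{proof}

Say that $W$ is \emph{spanned} by a set $A$ if it can be ordered so that every $q\in W\setminus A$ has at least $d/4$ checks containing an earlier element of $W$.

\begin{lemma}[Bounded Growth]\label{lem:growth}
If $W$ is spanned by $A$ and $|W|\le L$, then $|W|\le K|W\cap A|$.
\end{lemma}

\begin{proof}
Call $q\in W$ special if $q\in A$ or $a(q)\ge d/16$. By \eqref{eq:cross}, at most $|W\cap A|+32r|W|/d$ qubits are special.

A non-special $q\in W$ owns at least $d/4-r-d/16\ge d/8$ uncrossed checks that contain an earlier element of $W$. In each of them, that element must be the second owner. So $q$ lies in a cell, and it is preceded there by at least $d/8$ elements of $W$. Applying this to the first non-special element of a cell shows that the cell has at least $d/8$ special qubits, out of at most $2D$ qubits. Hence $|W|\le(16D/d)(|W\cap A|+32r|W|/d)$, and \eqref{eq:const} finishes the proof.
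\end{proof}

\subsection{The Coupling}\label{sec:coupling}

Write $\sigma_q=(-1)^{x_q}$, and $M_I=\sum_{q\in I}\sigma_q$ for a set of qubits $I$. The local field
\[
h_q=\sum_{\text{checks }k\ni q}\ \prod_{q'\in k\setminus\{q\}}\sigma_{q'}
\]
is the energy with $x_q=1$ minus the energy with $x_q=0$. Give each qubit a rate-one clock. Give each ring an independent variable $\xi$ with $\PP[\xi>h]=1/(1+e^{\beta h})$. Setting $\sigma_q=\mathrm{sign}(h_q-\xi)$ at each ring realizes Glauber dynamics.

We use the same rings for $x_t$ and $y_t$. At the end of each slab we add stabilizers to each copy, chosen as a function of the past. This does not affect the law of either copy modulo stabilizers, because flip rates depend only on the syndrome.

A ring is \emph{noisy} if $|\xi|>d/4$, and \emph{quiet} otherwise. A \emph{noisy interval} of $q$ lasts from a noisy ring until the next ring of $q$ or the end of the slab. During it we call $q$ noisy. Two noisy intervals are \emph{linked} if they overlap in time and their qubits are within distance $2$. A \emph{burst} is a family of $m$ noisy intervals that is connected under linking.

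A generator \emph{stalls} in a slab if, in one of the copies, there are sets $I$ of its rows and $J$ of its columns, each of size at least $d/2$, such that
\begin{equation}\label{eq:field}
|h_i-M_J|\le\zeta\quad(i\in I),\qquad|h_j-M_I|\le\zeta\quad(j\in J)
\end{equation}
throughout the slab, and yet at no time in the slab are the spins of $I\cup J$ all equal.

\begin{definition}[Faults]
The set $\Phi_j$ of \emph{faulty} qubits of slab $j$ consists of
\begin{enumerate}
\item qubits that do not ring in the slab, or whose last ring in it is noisy;
\item qubits carrying an interval of a burst;
\item qubits of a generator that stalls.
\end{enumerate}
We also set $\Phi_0=y_0$ and $\Phi=\bigcup_{j\ge0}\Phi_j\times\{j\}$.
\end{definition}

\begin{lemma}[Faults are Rare]\label{lem:rare}
For every $p>0$ and $\beta\ge\beta_0(D,p)$, the set $\Phi$ is $p$-sparse.
\end{lemma}

We now define sets $\sU_j$ that contain both errors after slab $j$, starting with $\sU_0=y_0$. Let $\sW_j$ be the closure of $\sU_{j-1}\cup\Phi_j$ under the following rule: add any qubit that has at least $d/4$ checks touching the current set. The \emph{blocks} of $\sW_j$ are its components when qubits within distance $m$ are joined. Each block is spanned by $\sU_{j-1}\cup\Phi_j$.

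\begin{lemma}[Blocks Shrink]\label{lem:shrink}
Suppose both errors lie in $\sU_{j-1}$ at the start of slab $j$, and all blocks of $\sW_j$ have size at most $L$. Then both errors lie in $\sW_j$ at the end of the slab. For each block $W$ there is a set $\sU(W)$, within distance $2$ of $W$, with the following properties.
\begin{enumerate}
\item $|\sU(W)|\le|W|/(2K)+2D|W\cap\Phi_j|$.
\item In each copy, adding a stabilizer turns the final error on $W$ into a subset of $\sU(W)$.
\item If the copies agree on $W$ at the start of the slab, these two subsets are equal.
\end{enumerate}
\end{lemma}

We add these stabilizers and put $\sU_j=\bigcup_W\sU(W)$, which is a disjoint union.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\Delta_m$ bound the size of a ball of radius $m$. Put $R=\lfloor(L-1)/\Delta_m\rfloor$ and $j_*=\lfloor t/T\rfloor$. We may assume $R,j_*\ge1$, since otherwise the bound is trivial.

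Mark $y_0\times\{0\}$. For $j=1,\dots,j_*$, build $\sW_j$ from the empty set one qubit at a time, and mark its points at level $j$. Halt the construction as soon as a block has more than $R$ qubits, and let the copies run on without adding further stabilizers. One qubit merges at most $\Delta_m$ blocks. So every block of marked points has size at most $L$, and Lemma~\ref{lem:growth} applies to it, even at a level left unfinished.

Let $\cC$ be a component of the marked set in the space-time graph of range $m$, and let $f=|\cC\cap\Phi|$. Each positive level of $\cC$ is a union of blocks. If $j\ge2$, $(q,j)\in\cC$ and $q\in\sU_{j-1}$, then $q\in\sU(W)$ for a block $W$ of $\cC$ at level $j-1$. If instead $j=1$, then $(q,0)\in\cC\cap\Phi$. Lemmas~\ref{lem:growth} and~\ref{lem:shrink} therefore give
\[
|\cC|\le f+K\Big(f+\sum_W|\sU(W)|\Big)\le 2Kf+\frac{|\cC|}2+2DKf ,
\]
where the sum runs over the blocks of $\cC$ at completed levels. Thus $f\ge|\cC|/(8DK)$.

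Halting produces a component of size more than $R$. Suppose there is no halt, and the copies differ after slab $j_*$. By part 3 of Lemma~\ref{lem:shrink}, they differed at the start of that slab on one of its blocks. That disagreement lies in $\sU(W')$ for a block $W'$ one level down, on which they also differed initially, and so on. Hence some component meets both level $0$ and level $j_*$.

By Lemma~\ref{lem:rare} and Fact~\ref{fact:dense}, these two events have total probability at most $n(j_*+1)e^{-R}+ne^{-j_*}$. Outside them the copies are equal at time $j_*T$, and so at time $t$. Lemma~\ref{lem:conf} and \eqref{eq:couple} complete the proof.
\end{proof}

\subsection{Faults are Rare}\label{sec:rare}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
By Lemma~\ref{lem:peierls}, it suffices to show that each $\Phi_j$ with $j\ge1$ is $p$-sparse conditionally on the past. A ring is noisy with probability $p_0\le2e^{-\beta d/4}$. So a fault of the first type at $q$ has probability at most $e^{-T}+p_0$.

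\medskip\noindent\textbf{Bursts.} A burst involving $q$ lies in the ball of radius $2m$ around $q$. Starting from a ring in this ball, cut time into successive \emph{sweeps}, each ending once every qubit of the ball has rung during it. An interval that starts in one sweep ends by the end of the next. Every interval of a burst, except the first, starts before some earlier one has ended. So all of them start within $m$ sweeps of the first.

Let $Z$ be the number of rings in the ball during $m$ sweeps. All its moments are finite and independent of $\beta$. The variables $\xi$ are independent of the ring times. The expected number of bursts involving $q$ is therefore at most
\[
O_D(T)\cdot\EE[Z^{m-1}]\cdot p_0^m=O_D\big(e^{100\beta m^2-\beta md/4}\big)=O_D\big(e^{-25\beta m^2}\big).
\]

\noindent\textbf{Stalls.} Fix a generator, a copy, and sets $I,J$. Given the state at the start of a unit time interval, prescribe the following list of rings.
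\begin{enumerate}
\item If $|M_I|,|M_J|\le\zeta$, ring $\zeta+1$ rows of $I$ that have spin $-1$, each with $\xi<-2\zeta$. There are at least $(d/2-\zeta)/2\ge\zeta+1$ such rows. Under \eqref{eq:field} they all become $+1$, after which $M_I>\zeta$.
\item Now one side, say $I$, has $sM_I>\zeta$ for a sign $s$. Ring all of $J$ and then all of $I$, each with $s\xi<0$. Under \eqref{eq:field}, all spins of $I\cup J$ become $s$.
\end{enumerate}
The rings of the generator in the unit interval are exactly this list with conditional probability at least
\[
\kappa=c_De^{-2\beta\zeta(\zeta+1)}\ge c_De^{-84\beta m^2},
\]
for some $c_D>0$. For disjoint generators these events are conditionally independent. A stall witnessed by this copy and these sets requires the list to fail in all $T$ unit intervals. So $k$ given disjoint generators all stall with probability at most $(2\cdot4^De^{-\kappa T})^k$. Note that $\kappa T\to\infty$ as $\beta\to\infty$, and that each qubit lies in at most $D$ generators.

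\medskip\noindent\textbf{Conclusion.} Given a set $A$ of qubits, assign a fault type to each element, in one of $3^{|A|}$ ways. There is a subset of size $\Omega_D(|A|)$, all of one type, with pairwise distances above $4m$. On this subset, faults of the first two types are independent, and generators containing different elements are disjoint. Thus $A\subseteq\Phi_j$ has conditional probability at most $3^{|A|}\varepsilon^{\Omega_D(|A|)}$, where $\varepsilon\to0$ as $\beta\to\infty$.
\end{proof}

\subsection{Blocks Shrink}\label{sec:shrink}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
The argument is deterministic. If $m$ qubits within distance $2$ of one another are noisy at the same time, they carry a burst, and so they lie in $\Phi_j\subseteq\sW_j$. In particular, every qubit has fewer than $m$ noisy neighbors outside $\sW_j$ at all times.

\medskip\noindent\textbf{Step 1: every erroneous qubit outside $\sW_j$ is noisy.} We use induction over rings. Consider a quiet ring of $q\notin\sW_j$. Fewer than $d/4$ checks of $q$ touch $\sW_j$, and fewer than $m$ contain a noisy neighbor outside $\sW_j$. Its remaining checks contain no error other than possibly $q$. So $h_q\ge d-2(d/4+m)>d/4$, and $q$ is set to be correct.

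Qubits that are noisy at the end of the slab are faulty. The final errors therefore lie in $\sW_j$.

\medskip\noindent\textbf{Step 2: the set $\sU(W)$.} Form the cells of the block $W$. Call a qubit \emph{unreliable} if $a(q)\ge m$. Call a cell \emph{spoiled} if it meets $W$ and contains a faulty qubit or at least $m$ unreliable qubits. Let $\sU(W)$ consist of
\begin{itemize}
\item the unreliable qubits, the faulty qubits of $W$, and the spoiled cells;
\item for each cell with at least $d$ qubits in $W$, the $2r$ other qubits of its generator.
\end{itemize}
All of these lie within distance $2$ of $W$. A faulty qubit in a cell meeting $W$ belongs to $W$, since different blocks are more than $m$ apart. By \eqref{eq:cross},
\[
|\sU(W)|\le\frac{2r|W|}m+2D\cdot\frac{2r|W|}{m^2}+\frac{2r|W|}d+2D|W\cap\Phi_j|.
\]
Part 1 follows from \eqref{eq:const}.

\medskip\noindent\textbf{Step 3: everything else is repaired.} Let $q$ be a reliable qubit in $W$, or in a cell meeting $W$. At any time, fewer than $2m$ of the checks it owns contain an erroneous qubit that is not an owner. Indeed, fewer than $m$ are crossed, and by Step 1 each of the others contains a noisy neighbor of $q$ outside $\sW_j$.

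Suppose $q\in W$ is reliable, is not faulty, and lies in no cell. Then $h_q\ge d-2(r+2m)>d/4$ throughout. Its last ring is quiet, so it ends correct.

Now take an unspoiled cell that meets $W$. Let $I$ and $J$ be its reliable rows and columns, so $|I|,|J|\ge d-r-m\ge d/2$. For $i\in I$, at most $r+m$ terms of $h_i$ come from checks not shared with $J$. The check shared with a column in $J$ contributes the spin of that column, with fewer than $2m$ exceptions. So $|h_i-M_J|\le r+5m\le\zeta$, and likewise for columns. Thus \eqref{eq:field} holds throughout the slab. The cell contains no fault, so its generator does not stall. At some time, therefore, all spins of $I\cup J$ equal a sign $s$.

From then on, only noisy qubits of $I\cup J$ can have spin $-s$. To see this by induction, note that fewer than $m$ qubits of the cell are noisy at once. So $sM_I$ and $sM_J$ are at least $d/2-2m$, and $sh_q\ge d/2-8m>d/4$ on $I\cup J$. A quiet ring thus sets the spin to $s$. At the end of the slab no qubit of the cell is noisy, so all of $I\cup J$ has spin $s$.

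If $s=-1$, then $I\cup J\subseteq W$ by Step 1, so the cell has at least $d$ qubits in $W$. In that case we add its generator. This clears $I\cup J$ and otherwise changes only qubits of $\sU(W)$. Doing so for all such cells proves part 2.

\medskip\noindent\textbf{Step 4: disagreements do not enter $W$.} Suppose the copies agree on $W$ initially, and consider the first ring that creates a disagreement in $W$. The local fields differ at that ring, so some neighbor $q_1\notin W$ disagrees. It is too close to $W$ to lie in another block, so it is noisy by Step 1. At the ring that began its noisy interval, some neighbor $q_2$ of $q_1$ disagreed. This qubit is also outside $\sW_j$, and hence it was noisy at that time.

We can continue up to $q_m$, because we stay within distance $m$ of $W$. The resulting $m$ intervals are distinct and consecutively linked, so they form a burst. Then $q_1\in\Phi_j\subseteq\sW_j$, a contradiction. The copies therefore agree on $W$ at the end of the slab, and Step 3 adds the same generators to both. This proves part 3.
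\end{proof}

\section{Small Blocks Can Fail under the Connectedness Criterion}\label{sec:lower}

On a two-dimensional lattice, the jumps of Theorem~\ref{thm:cc} involve $O(\log^2n)$ sites. We show that heat-bath blocks cannot in general be smaller. The example plants weakly coupled regions, of the kind that slow down disordered magnets \cite{CMM97}.

Take a square torus with $n$ sites. For each $k\le\log n$, select $\Theta(n/\log^3n)$ squares of side $k$, all disjoint. Put one Ising check on every edge that leaves a selected square, and $J$ copies of the Ising check on every other edge. As metachecks, take the plaquette relations for all choices of copies, and the equalities between copies. Valid syndromes, their components and their corrections then correspond to those of the ordinary Ising model. For constant $J$ and large $n$, the code therefore inherits from that model the connectedness criterion, with $\chi=1/3$, and the amenability required in \cite{BGL25}.

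\begin{theorem}[A Polynomial Lower Bound]\label{thm:lower}
Fix $A>0$, $J>128(A+2)$ and $\beta\ge1$, and put $k=\lfloor\log n/(8\beta)\rfloor$. Consider any heat-bath block dynamics with total rate at most $n$ and blocks of at most $k^2/4$ sites, such as Glauber dynamics. Then $\tv(t)=1-o(1)$, uniformly over $t\le n^A$.
\end{theorem}

Let $\mu$ be the full Gibbs measure. For a selected square $Q$ of side $k$, let $\phi_Q$ be the fraction of its sites that are in error.

\begin{claim}[A Bottleneck in Each Square]\label{claim:bottle}
$\mu(1/4\le\phi_Q\le3/4)\le e^{-\beta Jk/16}=O(n^{-J/128})$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Complementing $Q$ changes the energy by at most $4k$. So conditionally on everything outside $Q$, we have $\phi_Q\ge1/2$ with $\mu$-probability at least $e^{-4\beta k}/2\ge n^{-1/2}/2$. Each syndrome has two preimages, so the target law is at most $2\mu$. Under the target law, therefore, some selected square of side $k$ has $\phi_Q\ge1/2$ with probability $1-o(1)$.

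Now fix $Q$. Start $y_t$ from $\mu$ conditioned on $\phi_Q<1/2$. This event has probability at least $1/4$, by symmetry and Claim~\ref{claim:bottle}. Heat-bath dynamics for a ferromagnet is monotone, so we may couple the copies with $x_t\subseteq y_t$. If $\phi_Q(x_t)\ge1/2$, then $y$ has made an update from a state with $1/4\le\phi_Q<1/2$. By stationarity of $\mu$, this has probability at most $4nt\cdot O(n^{-J/128})$. A union bound over the squares gives $o(1)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:bottle}]
In the random-cluster representation \cite{Gri06}, a violated edge is closed. An edge inside $Q$ is closed with probability at most $p=2e^{-\beta J}$, whatever the states of the other edges. So the set of violated edges inside $Q$ is $p$-sparse.

Group these edges into contours, joining two edges if they share a plaquette of $Q$. Each contour $\gamma$ meets every plaquette of $Q$ in an even number of edges, so it is a cut of $Q$. By the edge-isoperimetric inequality in the grid \cite{BL91}, its smaller side has at most $\min(|\gamma|^2,k^2)$ sites. Up to complementation, the error in $Q$ is the sum of these smaller sides. Hence the event in the claim implies $\sum_\gamma g(\gamma)\ge k/4$, where $g(\gamma)=\min(|\gamma|^2/k,k)\le|\gamma|$.

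Put $\theta=\beta J/2$. Contours are disjoint, and each of the at most $2k^2$ edges has at most $6$ neighbors. Taking the product over all connected edge sets $\gamma$, we get
\[
\EE e^{\theta\sum g}\le\prod_\gamma\Big(1+(e^{\theta g(\gamma)}-1)p^{|\gamma|}\Big)\le\exp\Big(2\theta k\sum_{i\ge1}i^2(12e^{1-\theta})^i\Big)\le e^{\theta k/8}.
\]
Markov's inequality gives the bound $e^{-\theta k/8}$.
\end{proof}

\end{document}
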